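# Function computation without secure links: exact regions for correlated inputs, and the impossibility of a general formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chou and Kliewer determined the rate–leakage region of distributed function computation for independent inputs, and gave non-matching bounds for correlated inputs. We determine the region for a class of correlated inputs that strictly contains theirs. We then prove that no single-letter formula can close the gap in general. An explicit memoryless source with five senders has a region that no finite-letter formula describes, and membership in five-sender regions is undecidable. With six senders, the same holds for the identity function and a single leakage constraint.

## 1. Model and previous results

Users $0,1,\dots,L$ observe $n$ i.i.d. copies of finite random variables $X_0,\dots,X_L$. User $0$ is the receiver, and we write $Y=X_0$. Each sender $l\in[L]$ broadcasts $M_l=e_l(X_l^n)$. From $M=(M_1,\dots,M_L)$ and $Y^n$, the receiver must recover $F^n$, where $F=f(X_0,\dots,X_L)$. Logarithms are binary.

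Fix a family $\mathbb A$ of coalitions $A\subseteq\{0,\dots,L\}$. The leakage to $A$ is
$$
\ell_A=\tfrac1nI(X^n_{A^c};M\mid X_A^n)\ \text{ if }0\notin A,\qquad
\ell_A=\tfrac1nI(X^n_{A^c};M\mid X_A^n,F^n)\ \text{ if }0\in A .
$$
A tuple $((R_l),(\Delta_A))$ is *achievable* if some sequence of codes has vanishing block error, message lengths at most $nR_l+o(n)$, and $\ell_A\le\Delta_A+o(1)$ for all $A\in\mathbb A$. The achievable tuples form the closed *capacity region* $\mathcal C$.

This is Model 2 of Chou and Kliewer [1]. Their fusion-center Model 1 is the case of constant $Y$ with $\{0\}\in\mathbb A$.

Put $c_A=H(F\mid X_A)$ if $0\in A$, and $c_A=0$ otherwise. By Fano's inequality, codes with vanishing error satisfy
$$
\ell_A=\tfrac1nH(M\mid X_A^n)-c_A+o(1).\tag{1}
$$

**Known regions.** Chou and Kliewer determine $\mathcal C$ when $X_0,\dots,X_L$ are mutually independent [1, Theorems 3 and 6]. The exact distributed regions of Yachongka and Chou [2], in a related model, also assume mutual independence.

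More is known without leakage constraints. Gelfand and Pinsker [3] treat inputs that are conditionally independent given the target. Sefidgaran and Tchamkerten [4] treat two senders that are conditionally independent given $Y$, and partially invertible functions. Körner and Marton [5] showed that linear codes can beat random binning. Sun [6] solves linear problems with two senders and some with three.

**Known obstructions.** Undecidability is known for exact solvability of network coding (Li [7]), almost multilinear matroids (Kühne and Yashfe [8]), and the almost entropic cone (Yashfe [9]). Sun [10] proved that linear rank cones are not semialgebraic, by exhibiting a boundary of order $\varepsilon\log(1/\varepsilon)$. None of these results excludes a formula involving entropies for the region of a fixed source.

## 2. New results

**Theorem 1.** Let $S=(Y,\varphi(F,Y))$ for some function $\varphi$, and suppose that $X_1,\dots,X_L$ are conditionally independent given $S$. Suppose also that either

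- (a) $S=Y$, or
- (b) $I(Y;X_{[L]}\mid X_A)=0$ for every $A\in\mathbb A$.

Then $\mathcal C$ is the set of tuples satisfying
$$
\sum_{l\in T}R_l\ \ge\ H(S\mid U_{[L]\setminus T},Y,Q)+\sum_{l\in T}I(U_l;X_l\mid S,Q)\qquad(T\subseteq[L]),
$$
$$
\Delta_A\ \ge\ H(S\mid X_A,Y)+\sum_{l\in[L]\setminus A}I(U_l;X_l\mid S,Q)-c_A\qquad(A\in\mathbb A)
$$
for some law $p(q)\,p(x_0,\dots,x_L)\prod_lp(u_l\mid x_l,q)$ with $H(F\mid U_{[L]},Y,Q)=0$. One may take $|\mathcal U_l|\le|\mathcal X_l|+2^{L-1}+2$ and $|\mathcal Q|\le2^L+L+2$.

Independent inputs satisfy the hypotheses with $S=Y$, so Theorem 1 contains both capacity theorems of [1]. Condition (b) is automatic in the fusion-center model. There the theorem covers, for example, every Markov random field for which $F$ determines the inputs on a vertex cover. The rate inequalities are of Gelfand–Pinsker type; what is new is the joint region with all coalition leakages.

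To state the second result, call a subset of $\mathbb R^N$ **finite-letter** if it is defined by a finite formula built from real variables and constants, $+,\times,\exp,=,<$, Boolean connectives, and quantifiers over the reals.

A distribution on a fixed finite set is a tuple of reals, and entropy is expressible in this language. So the notion covers every region given by finitely many information inequalities, Markov conditions and auxiliary variables with bounded alphabets. The alphabet bounds may depend arbitrarily on the source. It also covers $k$-letter versions for fixed $k$, convex hulls, closures, and any finite alternation of unions and intersections over distributions.

For an integer $r$ and $t=(t_1,t_2)\in[0,1]^2$, put
$$
R(t)=(r+2-t_1,\ r+2-t_2,\ r+t_1+t_2,\ r,\ r+4).
$$
We consider two types of instance. In both, the inputs and $F$ are $\mathbb F_2$-linear functions of a uniform binary vector.

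- **Type I.** There are five senders with mutually independent inputs, and $\mathbb A=\emptyset$. The *test point* is $R(t)$.
- **Type II.** There are six senders, $F=(X_1,\dots,X_6)$, and $\mathbb A=\{\{6\}\}$. The *test point* has $(R_1,\dots,R_5)=R(t)$, $R_6=0$ and $\Delta_{\{6\}}=3r+4$.

**Theorem 2.** The following hold for each type.

1. There is an explicit instance, with $r=840$, whose test point is achievable if and only if
$$
k\,t_1+\binom k2t_2\ \ge\ k-1\qquad\text{for every integer }k\ge2.\tag{2}
$$
2. The capacity region of this instance is not finite-letter.
3. No algorithm decides, given an instance and an integer tuple, whether the tuple is achievable.

In Type I the only departure from the independence assumption of [1] is that the receiver's input is correlated with the others. In Type II the conditional independence hypothesis of Theorem 1 holds with $S=(Y,F)$, and the rate region is that of Slepian and Wolf, so the obstruction comes from leakage. Hence neither conditional independence nor the alternative (a)/(b) can simply be dropped from Theorem 1, whatever finite-letter formula is put in its conclusion.

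**Corollary 3.** Parts 2 and 3 hold for five senders with any $\mathbb A$, and for the fusion-center model with six senders and any coalitions. Moreover, no finite-letter formula in the rates and source probabilities gives the five-sender rate region for all full-support sources, for the function and alphabets of the Type I instance.

To our knowledge, Theorem 2 gives the first memoryless coding problem proved to have no finite-letter region. Its proof uses the entropic polynomial Freiman–Ruzsa theorem to turn arbitrary codes into subspaces (Section 4), and then makes these subspaces encode matrix equations (Section 5).

## 3. Proof of Theorem 1

Write $T^c=[L]\setminus T$. For any code, let $\eta=H(S^n\mid M,Y^n)$. The chain rule and conditional independence give
$$
H(M_T\mid M_{T^c},Y^n)=H(S^n\mid M_{T^c},Y^n)+\sum_{l\in T}H(M_l\mid S^n)-\eta,\tag{3}
$$
$$
H(M\mid X_A^n,Y^n)=nH(S\mid X_A,Y)+\sum_{l\in[L]\setminus A}H(M_l\mid S^n)-\eta_A,\tag{4}
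$$
where $0\le\eta_A\le\eta$. Since $S$ is a function of $(F,Y)$, we have $\eta=o(n)$ under vanishing error and $\eta=0$ under zero error.

**Converse.** We choose auxiliaries as in Courtade and Weissman [11]. Let $J$ be uniform on $[n]$ and independent of the inputs. Put $Q=(J,(S_i)_{i\ne J})$ and $U_l=M_l$, and let $X_l,S,F$ denote the $J$-th letters.

Then $Q$ is independent of $(X_0,\dots,X_L)$. Given $Q$, the blocks $(X_{l,i})_{i\ne J}$, $l\in[L]$, are independent of each other and of the $J$-th letters. So the joint law factors as required.

The letters of $X_l^n$ are independent given $S^n$, and $Y_i$ is a function of $S_i$. Therefore
$$
H(M_l\mid S^n)\ge\sum_iI(M_l;X_{l,i}\mid S^n)=nI(U_l;X_l\mid S,Q),
$$
$$
H(S^n\mid M_{T^c},Y^n)\ge nH(S\mid U_{T^c},Y,Q).
$$
Substitute these into (3) and (4), and use (1) with $H(M\mid X_A^n)\ge H(M\mid X_A^n,Y^n)$. This gives the inequalities of the theorem up to $o(1)$. Fano's inequality gives $H(F\mid U_{[L]},Y,Q)=o(1)$.

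To pass to the limit, we bound the alphabets. Fix $q$ and treat each $l$ in turn. Keep $p(x_l\mid u_l)$ and the other channels fixed, and vary $p(u_l)$. We must preserve:

- the law of $X_l$;
- $H(X_l\mid U_l,S)$;
- the $2^{L-1}$ values $H(S\mid U_T,Y)$ with $l\in T$;
- $H(F\mid U_{[L]},Y)$.

These are $|\mathcal X_l|+2^{L-1}+2$ linear constraints, so by Carathéodory's theorem that many values of $U_l$ suffice. Similarly, $2^L+L+2$ values of $Q$ preserve the $2^L+L+1$ averages that appear. A convergent subsequence of the resulting laws proves the converse.

**Achievability.** We use the strong functional representation lemma [12]: for finite $(X,U)$ there is a finite $\Omega$, independent of $X$, such that $U$ is a function of $(X,\Omega)$ and
$$
H(U\mid\Omega)\le I(X;U)+\log(I(X;U)+1)+4.
$$
Take $n$ i.i.d. copies of an admissible law. Given $Q^n$, apply the lemma independently to each pair $(X_l^n,U_l^n)$. Let $\Omega$ consist of $Q^n$ and the $L$ resulting variables, and put $M_l=U_l^n$.

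The variable $\Omega$ is independent of the inputs, and each of its values defines a deterministic zero-error code. Moreover,
$$
H(S^n\mid M_{T^c},Y^n,\Omega)\le nH(S\mid U_{T^c},Y,Q),
$$
$$
\begin{aligned}
H(M_l\mid S^n,\Omega)&=H(M_l\mid\Omega)-I(M_l,\Omega;S^n)\\
&\le nI(U_l;X_l\mid Q)-nI(U_l;S\mid Q)+O(\log n)\\
&=nI(U_l;X_l\mid S,Q)+O(\log n).
\end{aligned}
$$
Time-share among these codes according to the law of $\Omega$. Then compress the messages over many repetitions by Slepian–Wolf coding with side information $Y$. By (3), this achieves the stated rates. Compression does not increase the entropy of the messages given the inputs of $A$.

Under (b), $H(M\mid X_A^n)=H(M\mid X_A^n,Y^n)$, so (1) and (4) give the stated leakages.

Under (a), the rate constraints reduce to $R_l\ge I(U_l;X_l\mid Y,Q)$. Operate at equality, and bound $H(M\mid X_A^n)$ by the total message length of the senders outside $A$. By (1), this gives the stated leakages. ∎

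## 4. From codes to subspaces

All vector spaces are now over $\mathbb F_2$. Fix $\mathcal V=\mathbb F_2^a$ and the following linear maps:

- a surjection $\rho:\mathcal V\to\mathbb F_2^m$;
- endomorphisms $\alpha,\beta$ of $\mathcal V$;
- maps $\kappa_1,\kappa_2:\mathcal V\to\mathbb F_2^2$, where $\kappa_j$ takes values in the $j$-th coordinate axis.

These act on $\mathcal V^n$ letter by letter. Put $r=a-m$ and $t_3=2-t_1-t_2$.

Call $t\in[0,1]^2$ **feasible** if, along some sequence $n\to\infty$, there are subspaces $C\subseteq\mathcal V^n$ with
$$
\dim C,\ \ \dim\rho C,\ \ \dim(C+\alpha C+\beta C)\quad\text{all equal to }mn+o(n),
$$
$$
\dim\kappa_jC\le t_jn+o(n)\qquad(j=1,2).
$$
By removing and adding $o(n)$ dimensions, we may assume that $\rho$ maps $C$ bijectively onto $(\mathbb F_2^m)^n$.

### The two instances

Let $P,W,V_1,V_2,V_3\in\mathcal V$ and $E_j,G_j\in\mathbb F_2^2$ ($j=1,2,3$) be independent and uniform. Set
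$$
X_j=(V_j,G_j)\ \ (j=1,2,3),\qquad X_4=W,\qquad X_5=(P,E_1,E_2,E_3).
$$
Define $Z=(Z',Z'',Z_1,Z_2,Z_3)$ by
$$
Z'=P+\alpha V_1+\beta V_2+V_3,\qquad Z''=W+V_1+V_2+V_3,
$$
$$
Z_1=E_1+G_1+\kappa_1V_2,\qquad Z_2=E_2+G_2+\kappa_2V_1,\qquad Z_3=E_3+G_3.
$$

- **Instance I** has $F=Z$ and $Y=(\rho Z',\rho Z'',Z_1+Z_2+Z_3)$.
- **Instance II** has $X_6=Z$, $F=(X_1,\dots,X_6)$ and $Y=(\rho P,\rho W,\rho V_1,\rho V_2,\rho V_3,\sum_jE_j,\sum_jG_j)$.

In this section write $X=(X_1,\dots,X_5)$ and $M=(M_1,\dots,M_5)$. We have $H(X)=5a+12$ and $H(Z)=2a+6$. In Instance II the sixth message is a function of $Z^n$, so
$$
n\ell_{\{6\}}=H(M\mid Z^n)=(3a+6)n-H(X^n\mid M)+H(Z^n\mid M).\tag{5}
$$

**Proposition 4.** In either instance, the test point is achievable if and only if $t$ is feasible.

### Achievability

Let $C$ witness feasibility, with $\rho$ bijective on $C$. For $j=1,2$, choose $T_j\supseteq\kappa_jC$ of dimension $t_jn+o(n)$ inside the $n$-th power of the $j$-th axis. Choose $T_3$ with $T_1\oplus T_2\oplus T_3=(\mathbb F_2^2)^n$. The subspace $C^\circ=\{v\in C:\alpha v,\beta v\in C\}$ has codimension $o(n)$ in $C$.

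Sender $l$ transmits $X_l^n$ modulo $N_l$, where
$$
N_j=C^\circ\times T_j\ \ (j=1,2,3),\qquad N_4=C,\qquad N_5=C\times T_1\times T_2\times T_3.
$$
The rates tend to $R(t)$. The product $N=\prod_lN_l$ has dimension $(5m+4)n+o(n)$. The map $X\mapsto Z$ sends $N$ into
$$
D=C\times C\times T_1\times T_2\times T_3,\qquad\dim D=(2m+2)n.
$$

In Instance I, the messages determine $Z^n$ modulo $D$, and $Z\mapsto Y$ is injective on $D$. So decoding has zero error.

In Instance II, $X\mapsto Y$ is injective on $N$, so decoding has zero error with sender 6 silent. By (5), the leakage is at most $(3a+6)-(5m+4)+(2m+2)+o(1)=3r+4+o(1)$.

Concatenation extends these codes to all large block lengths.

### Converse, step 1: entropy inequalities

Take any sequence of codes, linear or not, achieving the test point. Up to their kernels there are finitely many linear functions $\Phi$ of $X$. So along a subsequence all the limits
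$$
h(\Phi)=\lim\tfrac1nH(\Phi^n\mid M)
$$
exist. The function $h$ obeys the Shannon inequalities. **The five inputs remain independent given $M$**, because each message depends on one of them only. The rate constraints give
$$
h(V_j,G_j)\ge m+t_j,\qquad h(W)\ge m,\qquad h(X_5)\ge m+2.\tag{6}
$$

In Instance I, Fano's inequality gives $h(Z\mid Y)=0$, so $h(Z)\le h(Y)\le 2m+2$. In Instance II, Fano's inequality and $R_6=0$ give $h(X\mid Y)=0$. Then $h(X)\le5m+4$, and (5) again gives $h(Z)\le2m+2$.

Write $V=(V_1,V_2,V_3)$ and $G=(G_1,G_2,G_3)$. In both instances, each of the tuples
$$
(\rho W,X_1,X_2,X_3,X_5)\qquad\text{and}\qquad(V,\ G_1+G_2+G_3,\ X_4,\ X_5)
$$
determines $Y$, and together with $Z$ it determines $X$. Since $h(Z\mid Y)=0$, independence gives
$$
h(W\mid\rho W)=0,\qquad\sum_jh(G_j\mid V_j)=h(G\mid V)\le2.\tag{7}
$$

If $\Phi$ is a function of $Z$ and also a function of $\Psi$, then
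$$
h(\Phi)+h(Z\mid\Psi)\le h(Z)\le2m+2.\tag{8}
$$
We apply this three times.

*First,* take $\Phi=Z''$ and $\Psi=(X_1,\dots,X_4)$. Then $h(Z\mid\Psi)=h(X_5)\ge m+2$, so $h(Z'')\le m$. Adding an independent summand cannot decrease entropy, so
$$
\max\{h(W),h(V_j)\}\le h(W+V_j)\le m.
$$
By (6), $h(G_j\mid V_j)\ge t_j$. Since $\sum_jt_j=2$, (7) forces equality. Hence
$$
h(W)=h(\rho W)=h(V_j)=h(W+V_j)=m,\qquad h(G_j\mid V_j)=t_j.\tag{9}
$$

*Second,* take $\Phi=Z'$ and $\Psi=(X_5,V)$. Then $h(Z\mid\Psi)=h(W)+h(G\mid V)=m+2$, so
$$
h(\alpha V_1+\beta V_2+V_3)\le h(Z')\le m.\tag{10}
$$

*Third,* take $\Phi=(Z',Z_1)$ and $\Psi=(X_5,V,G_1)$. Then $h(Z\mid\Psi)=m+t_2+t_3$, so
$$
m+t_1\ge h(Z',Z_1\mid X_1,X_5)=h(\beta V_2+V_3,\ \kappa_1V_2)\ge h(\kappa_1V_2)+h(V_3).
$$
The same argument applies to $Z_2$. Therefore
$$
h(\kappa_1V_2)\le t_1,\qquad h(\kappa_2V_1)\le t_2.\tag{11}
$$

### Converse, step 2: linearization

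The Ruzsa distance between two random vectors in $\mathbb F_2^N$ is
$$
d[\xi;\zeta]=H(\xi'+\zeta')-\tfrac12H(\xi)-\tfrac12H(\zeta),
$$
where $\xi',\zeta'$ are independent copies of $\xi,\zeta$. It satisfies the triangle inequality and $|H(\xi)-H(\zeta)|\le2d[\xi;\zeta]$. It is additive over independent coordinates, and linear maps do not increase it [13, Proposition 4.1 and Appendix A]. We use the following form of Marton's conjecture.

> **Theorem** (Gowers, Green, Manners and Tao [13, Theorem 1.8]). For any $\xi,\zeta$ in $\mathbb F_2^N$ there is a subspace $C$ with $d[\xi;U_C]\le6\,d[\xi;\zeta]$, where $U_C$ is uniform on $C$.

For each value $\mu$ of $M$, let $\delta_\mu=\sum_{j=1}^3d[W^n;V_j^n]$, computed under the conditional law given $M=\mu$. Conditional independence and (9) give $\mathbb E\,\delta_M=o(n)$.

The theorem and the triangle inequality give a subspace $C_\mu\subseteq\mathcal V^n$ with
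$$
d[W^n;U_{C_\mu}]\le6\delta_\mu,\qquad d[V_j^n;U_{C_\mu}]\le7\delta_\mu.
$$
So $(W^n,V^n)$ is at distance at most $27\delta_\mu$ from the uniform law on $C_\mu^4$. Consequently, for every linear map $\lambda$,
$$
\big|H(\lambda(W^n,V^n)\mid M=\mu)-\dim\lambda(C_\mu^4)\big|\le54\,\delta_\mu.
$$

Apply this to $W$, $\rho W$, $\alpha V_1+\beta V_2+V_3$, $\kappa_1V_2$ and $\kappa_2V_1$. By (9)–(11), the subspaces $C_M$ satisfy the feasibility conditions in expectation.

Finally, take the direct sum of $C_{M(x)}$ over all the equally likely values $x$ of $X^n$. This is a single subspace, at a larger block length, whose normalized dimensions equal those expectations. Hence $t$ is feasible. ∎

## 5. From subspaces to matrix equations

A *system* $\Sigma=(p_1,\dots,p_s;q_1,q_2)$ is a list of polynomials over $\mathbb F_2$ in noncommuting variables $x_1,\dots,x_g$. Let $K(\Sigma)$ be the set of $t\in[0,1]^2$ for which, along some sequence $n\to\infty$, there are tuples $x$ of $n\times n$ matrices with
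$$
\operatorname{rank}p_i(x)=o(n),\qquad\operatorname{rank}q_j(x)\le t_jn+o(n).
$$
Direct sums show that $K(\Sigma)$ is convex.

**Proposition 5.** From $\Sigma$ one can compute $(\mathcal V,\rho,\alpha,\beta,\kappa_1,\kappa_2)$ whose feasible set is $K(\Sigma)$.

Encoding equations by subspaces goes back to von Staudt; compare [8] and Reineke [14]. The reduction to two operators is a standard device in representation theory.

**Construction.** Let $d\ge1$ bound the degrees in $\Sigma$. Let $B$ be the space of vectors $b=(b_w)$ indexed by the words $w$ of length at most $d$. A polynomial $p=\sum c_ww$ defines the linear form $\hat p(b)=\sum c_wb_w$. Let $\varepsilon(b)=b_\emptyset$ be the coordinate of the empty word.

Let $\Gamma$ consist of the following endomorphisms of $B$, where unspecified coordinates are zero:

- $(\sigma_0b)_w=b_w$ for $|w|<d$;
- $(\sigma_ib)_w=b_{wx_i}$ for $|w|<d$, where $1\le i\le g$;
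- $(\tau_ib)_{x_1}=\hat p_i(b)$, where $1\le i\le s$.

List them as $\gamma_2,\dots,\gamma_{k-1}$, with $k=g+s+3$. For $\gamma\in\Gamma$, define $\gamma'(b,b')=(0,\gamma b)$ on $B^2$.

Put $\mathcal V=(B^2)^k$ and $m=2k$. Let $\rho$ apply $\varepsilon$ to each of the $2k$ copies of $B$. Let $\kappa_j$ apply $\hat q_j$ to the first copy and place the result on the $j$-th axis. With $e_{ij}$ the $k\times k$ block matrix units, set
$$
\alpha=\sum_{i<k}e_{i,i+1},\qquad\beta=e_{k1}+\sum_{i=2}^{k-1}e_{ii}\otimes\gamma_i'.
$$

**Matrices give a subspace.** Regard an element of $B^n$ as a family of vectors in $\mathbb F_2^n$ indexed by words. Given matrices $x$ witnessing $t\in K(\Sigma)$, put
$$
C_0=\{(w(x)\xi)_w:\xi\in\mathbb F_2^n\},\qquad C=(C_0\times\sigma_0C_0)^k.
$$
Then $\rho$ is bijective on $C$, and every $e_{ij}$ preserves $C$. Replacing $\xi$ by $x_i\xi$ shows that $\sigma_iC_0\subseteq\sigma_0C_0$. Also
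$$
\dim\tau_iC_0=\operatorname{rank}p_i(x)=o(n),\qquad\dim\kappa_jC=\operatorname{rank}q_j(x).
$$
So $t$ is feasible.

**A subspace gives matrices.** Let $C$ witness feasibility, and let $\theta:(\mathbb F_2^m)^n\to C$ be the inverse of $\rho|_C$. Write $\approx$ for equality of linear maps up to rank $o(n)$.

For an endomorphism $\psi$ of $\mathcal V$, let $\operatorname{def}(\psi)=\dim(C+\psi C)-\dim C$. Both $\operatorname{def}(\psi+\psi')$ and $\operatorname{def}(\psi\psi')$ are at most $\operatorname{def}(\psi)+\operatorname{def}(\psi')$. Hence $\operatorname{def}(\psi)=o(n)$ for every $\psi$ in the algebra generated by $\alpha$ and $\beta$. Since $\theta\rho$ is a projection onto $C$, this means
$$
\psi\theta\approx\theta\rho\psi\theta.\tag{12}
$$
That algebra contains
$$
e_{11}=\alpha^{k-1}\beta,\qquad e_{k1}=\beta e_{11},\qquad e_{ij}=\alpha^{k-i}e_{k1}\alpha^{j-1},\qquad e_{11}\otimes\gamma_i'=e_{1i}\beta e_{i1}.
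$$

View $\theta$ as a $2k\times2k$ array of maps $\mathbb F_2^n\to B^n$. Let $\theta_1=(\Theta_w)_w$ and $\theta_2=(\Theta'_w)_w$ be its first two diagonal entries. Each $\Theta_w$ and $\Theta_w'$ is an $n\times n$ matrix, and $\Theta_\emptyset=I$ because $\rho\theta$ is the identity. For $\psi=e_{11}\otimes\gamma'$, the $(2,1)$ entry of (12) reads
$$
\gamma\theta_1\approx\theta_2\,\varepsilon\gamma\theta_1\qquad(\gamma\in\Gamma).
$$

Taking $\gamma=\sigma_0$ and $\gamma=\sigma_i$ gives, for $|w|<d$,
$$
\Theta_w\approx\Theta'_w,\qquad\Theta_{wx_i}\approx\Theta'_w\Theta_{x_i}.
$$
Let $x$ be the tuple $(\Theta_{x_1},\dots,\Theta_{x_g})$. By induction, $\Theta_w\approx w(x)$ for all $|w|\le d$.

Taking $\gamma=\tau_i$ and using $\varepsilon\tau_i=0$ gives $p_i(x)\approx0$. Finally, $q_j(x)\approx\hat q_j\theta_1$, and the latter has rank at most $\dim\kappa_jC$. So $t\in K(\Sigma)$. ∎

## 6. Proofs of Theorem 2 and Corollary 3

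By Propositions 4 and 5, every system $\Sigma$ yields an instance of each type whose test point is achievable exactly when $t\in K(\Sigma)$.

### Part 1: a polygon with infinitely many sides

Take variables $e,u,v,y,z$. Let $p_1,\dots,p_6$ be
$$
e^2-e,\qquad ue,\qquad ev,\qquad ey-y,\qquad ye-y,\qquad uv-vu-y,
$$
and let $q_1=1-e$ and $q_2=e-yz$. The construction has $\dim B=31$, $m=28$ and $a=868$, so $r=840$. We show that $K(\Sigma)$ is given by (2).

**Necessity.** The subspace $\ker(e^2-e)$ is $e$-invariant and has codimension $o(n)$. Redefine $e$ to be zero on a complement of it, so that $e^2=e$ exactly. Then replace $u,v,y$ by $u(1-e)$, $(1-e)v$, $eye$. All these changes have rank $o(n)$.

Now $vu$ and $y$ are supported on the complementary blocks $1-e$ and $e$, and $uv\approx vu+y$. Since $(uv)^{i+1}=u(vu)^iv$, for each fixed $i\ge1$ we get
$$
\begin{aligned}
\operatorname{rank}(uv)^i&=\operatorname{rank}(vu)^i+\operatorname{rank}y^i+o(n)\\
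&\ge\operatorname{rank}(uv)^{i+1}+\operatorname{rank}y^i-o(n).
\end{aligned}
$$
Also $\operatorname{rank}uv\le n-\operatorname{rank}e$. Summing over $1\le i<k$ gives
$$
n\ge\operatorname{rank}e+\sum_{i=1}^{k-1}\operatorname{rank}y^i-o(n).
$$
As an operator on the image of $e$, the matrix $y$ has nullity
$$
c=\operatorname{rank}e-\operatorname{rank}y\le\operatorname{rank}(e-yz)\le t_2n+o(n).
$$
Hence $\operatorname{rank}y^i\ge\operatorname{rank}e-ic$. Since $\operatorname{rank}e\ge(1-t_1)n-o(n)$, we obtain $1\ge k(1-t_1)-\binom k2t_2$, which is (2).

**Sufficiency.** For $k\ge1$, take a space with basis $b_{ij}$, $1\le j\le i\le k$. Interpret vectors with indices outside this range as zero. Let $e$ be the coordinate projection onto the row $i=k$, and put
$$
ub_{ij}=b_{i+1,j},\qquad vb_{ij}=b_{i-1,j-1},\qquad yb_{kj}=b_{k,j-1},\qquad zb_{kj}=b_{k,j+1},
$$
with $y$ and $z$ zero on the other rows.

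All six polynomials $p_i$ vanish. The dimension is $k(k+1)/2$, while $\operatorname{rank}e=k$ and $\operatorname{rank}(e-yz)=1$. Taking direct sums of copies shows that
$$
t^{(k)}=\Big(\frac{k-1}{k+1},\ \frac2{k(k+1)}\Big)\in K(\Sigma).
$$
Zero matrices give $(1,0)\in K(\Sigma)$.

The $k$-th inequality in (2) is tight at $t^{(k-1)}$ and $t^{(k)}$. So any $t$ satisfying (2) with $t_1<1$ lies on or above one of the segments joining consecutive points. Since $K(\Sigma)$ is convex and upward closed in the square, it contains every $t$ satisfying (2). ∎

### Part 2: no finite-letter formula

Wilkie's theorem [15] says that the real exponential field is o-minimal. In our terms, every finite-letter subset of $\mathbb R$ is a finite union of points and intervals.

Suppose $\mathcal C$ were finite-letter. Then so would be its affine slice $K(\Sigma)$, the set of extreme points of that slice, and the set of their first coordinates.

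The lines in (2) have distinct slopes, so every $t^{(k)}$ is extreme. The only other extreme points are $(1,0)$ and $(1,1)$. The set of first coordinates is therefore
$$
\Big\{\tfrac{k-1}{k+1}:k\ge1\Big\}\cup\{1\}.
$$
It is infinite and contains no interval, a contradiction. ∎

### Part 3: undecidability

Kharlampovich [16] constructed a finitely presented solvable group $\mathcal G$ with undecidable word problem. Its use for approximate matrix equations is due to Kühne and Yashfe [8].

Present $\mathcal G$ as a monoid, with generators $x_i$ that include formal inverses, and finitely many relations $\omega_i=1$. Given a word $w$, let $\Sigma_w$ consist of the polynomials
$$
\omega_i-1\qquad\text{and}\qquad1-y_1(w-1)z_1-y_2(w-1)z_2,
$$
with new variables $y_1,y_2,z_1,z_2$, and with $q_1=q_2=0$.

Suppose $w=1$ in $\mathcal G$. Then $w-1$ lies in the two-sided ideal generated by the $\omega_i-1$. An approximate solution would give $w(x)\approx I$, and then $I\approx0$. So $K(\Sigma_w)$ is empty.

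Suppose $w\ne1$. Solvable groups are amenable, so there are finite sets $\Lambda\subset\mathcal G$, of sizes $n\to\infty$, with $|x_i\Lambda\setminus\Lambda|=o(n)$. Extend left multiplication by $x_i$ from $\Lambda\cap x_i^{-1}\Lambda$ to a permutation of $\Lambda$. Each $\omega_i$ then fixes all but $o(n)$ points, and $w$ moves all but $o(n)$ points.

A permutation matrix minus $I$ has rank $n$ minus the number of cycles. So $\omega_i(x)\approx I$ and $\operatorname{rank}(w(x)-I)\ge n/2-o(n)$. Every matrix of rank at most $\operatorname{rank}(w(x)-I)$ has the form $y(w(x)-I)z$, so two such matrices can sum to $I$ up to rank $o(n)$. Hence $(0,0)\in K(\Sigma_w)$.

The integer test point at $t=(0,0)$ is therefore achievable if and only if $w\ne1$ in $\mathcal G$. ∎

### Proof of Corollary 3

Leakages never exceed the total input entropy. So for any $\mathbb A$, the rate region is the slice of $\mathcal C$ where every $\Delta_A$ equals a large integer. This proves the five-sender claim.

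For the fusion-center model, give the variable $Y$ of Instance I to a sixth sender and set $R_6=2m+2$. That sender can transmit $Y^n$ in full. Conversely, a receiver holding $Y^n$ can compute any sixth message. So this slice of the rate region is the rate region of Instance I.

For the last claim, let $Y_\nu$ equal $Y$ with probability $1-\nu$, and be independent and uniform otherwise. For $0<\nu<1$ the resulting source has full support. Let $\mathcal R_\nu$ be its rate region. Then $\mathcal R_\nu\subseteq\mathcal R_0$, because the receiver can add the noise itself.

Conversely, as in [5], each sender can append the same linear hash of its additive contribution to $Y^n$. The sum of these is a hash of $Y^n$. At any hash rate above $H(Y\mid Y_\nu)$, a random linear hash lets the receiver recover $Y^n$ from $Y_\nu^n$ with vanishing error.

Since $H(Y\mid Y_\nu)\to0$ as $\nu\to0$, the region $\mathcal R_0$ is the closure of $\bigcup_{0<\nu<1}\mathcal R_\nu$. A formula valid for all full-support sources would make $\mathcal R_0$ finite-letter, contradicting Theorem 2. ∎

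## 7. Scope

We do not settle whether finite-letter formulas exist for two, three or four senders. The undecidability result concerns exact membership, and does not exclude numerical approximation of $\mathcal C$. Formulas with auxiliary alphabets of unbounded size are outside our definition; Li [17] shows that such formulas can describe very general network capacity regions.
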